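\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Eb{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Ec{\mathcal{E}}
\newcommand\KL{\mathrm{D}}
\newcommand\ind{\mathbf{1}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\bs{\bar s}
\newcommand\bt{\bar t}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\arsinh}{arsinh}

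\title[The pentagon problem for random cubic graphs]
{The pentagon problem\\for random cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ne\v{s}et\v{r}il asked whether cubic graphs of large girth admit a homomorphism to the $5$-cycle. For every longer odd cycle the answer is negative, and random cubic graphs provide counterexamples. We prove that the $5$-cycle behaves differently: almost every triangle-free cubic graph is homomorphic to it.

We apply the second moment method directly to random regular graphs, using a Markov process that discounts the vertices whose color can be changed locally. The main new tool shows that the second moment condition only has to be checked on couplings that share the symmetries of the target graph. For the $5$-cycle this leaves eight quadratic equations, which we analyze by hand.

As a second application, we show that the random $9$-regular graph has chromatic number $4$.
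\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\Gb_{N,d}$ be a uniformly chosen simple $d$-regular graph on $N$ labeled vertices. Throughout, $d$ is fixed, $dN$ is even, and \emph{a.a.s.} means with probability tending to $1$ as $N\to\infty$. We write $G\to H$ if $G$ has a homomorphism to $H$, that is, a map between the vertex sets that sends edges to edges.

By Brooks' theorem, every triangle-free cubic graph maps to $C_3$. The \emph{pentagon problem} of Ne\v{s}et\v{r}il \cite{Nes} asks whether every cubic graph of sufficiently large girth maps to $C_5$. The corresponding statement was refuted for $C_{11}$ by Kostochka, Ne\v{s}et\v{r}il and Smol\'ikov\'a \cite{KNS}, for $C_9$ by Wanless and Wormald \cite{WW}, and for $C_7$ by Hatami \cite{Hat}, who proved that a.a.s.\ $\Gb_{N,3}\not\to C_7$. Since $C_{2k+3}\to C_{2k+1}$, this leaves $C_5$ as the one undecided odd cycle for random cubic graphs.

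Weaker properties are known to hold. Cubic graphs of large girth map to the Clebsch graph \cite{DS}, and their fractional chromatic number is below $5/2$ \cite{KKV}. Using the non-rigorous cavity method, Schmidt, Guenther and Zdeborov\'a \cite{SGZ} predicted that random cubic graphs are $C_5$-colorable. They also found that one step of replica symmetry breaking does not suffice to describe the colorings. To our knowledge, the prediction has not been proved before.

\subsection{Our results}
A triangle does not map to $C_5$. We show that this is asymptotically the only obstruction.

\begin{theorem} \label{thm:pentagon}
Conditioned on being triangle-free, $\Gb_{N,3}$ a.a.s.\ has a homomorphism to $C_5$. Consequently,
\[ \lim_{N\to\infty}\Pb\big(\Gb_{N,3}\to C_5\big)=e^{-4/3}, \]
and for every fixed $g\geq4$, almost all cubic graphs of girth at least $g$ map to $C_5$.
\end{theorem}

The two consequences follow from the Poisson limit of the short cycle counts \cite{Wor}. Together with \cite{Hat}, the theorem identifies the odd cycles to which a random triangle-free cubic graph maps: they are $C_3$ and $C_5$. It also places the circular chromatic number of this graph in $(7/3,5/2]$. We do not settle Ne\v{s}et\v{r}il's question for \emph{all} cubic graphs of large girth. What the theorem shows is that counterexamples, if any exist, form a vanishing proportion of these graphs.

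\subsection{The method}
Our method shares its second moment framework with the work of Gerencs\'er and Harangi \cite{GH} on the independence ratio, which builds on a criterion of Backhausz, Bordenave and Szegedy \cite{BBS}. They run the second moment method on $\Gb_{N,d}$ itself for a Markov process on the tree, reduce it to a low-dimensional comparison of couplings, and then gain from the vertices whose label can be changed locally.

In a $C_5$-coloring, these are the vertices whose three neighbors have the same color. We cannot postpone treating them until after the moment computation, because for the uniform Markov coloring the independent coupling is not even locally optimal.\footnote{This is the Kesten--Stigum instability: $2\cos^2(4\pi/5)>1$.} We therefore modify the process itself and give each such vertex relative weight $1/5$. Related reweightings occur in the weighted second moment of Achlioptas and Peres \cite{AP}, the locally rainbow colorings of D\'iaz et al.\ \cite{Diaz}, and the biased measures of Budzynski, Ricci-Tersenghi and Semerjian \cite{BRS}.

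Two difficulties remain. A pair of $C_5$-colorings has $100$ types of directed edges, so the optimization is large. Moreover, the criterion of \cite{BBS} allows $o(N)$ errors, while we need an exact homomorphism. Theorem~\ref{thm:criterion} handles both: it produces exact homomorphisms from a condition on \emph{symmetric} couplings only.

Its proof works in the planted model. It uses a form of the pinning lemma (see \cite{CKPZ}), and it is related to overlap concentration in Bayesian inference \cite{Bar}. The passage from a trivial overlap to a truncated second moment and small subgraph conditioning follows \cite{CEJKK}; see also \cite{MSS}. The step we believe to be new is the proof that the relevant overlap is symmetric.

\subsection{An application to proper colorings}
Kemkes, P\'erez-Gim\'enez and Wormald \cite{KPW} proved that a.a.s.\ $\chi(\Gb_{N,9})\in\{4,5\}$ and $\chi(\Gb_{N,10})=5$. The same criterion decides the first case.

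\begin{theorem} \label{thm:nine}
A.a.s.\ $\chi(\Gb_{N,9})=4$.
\end{theorem}

Thus $9$ is the largest degree for which four colors suffice, in agreement with the cavity method \cite{ZK}.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:criterion} introduces the Markov process and states the criterion. It is proved in Sections~\ref{sec:counting} and~\ref{sec:symm}.
\item Section~\ref{sec:pentagon} reduces Theorem~\ref{thm:pentagon} to a system of quadratic equations. Section~\ref{sec:estimates} contains the estimates for this system.
\item Section~\ref{sec:nine} proves Theorem~\ref{thm:nine}.
\end{itemize}

\section{Markov colorings and symmetric couplings} \label{sec:criterion}

Let $d\geq3$, and let $H$ be a connected, non-bipartite, arc-transitive graph of degree $\Delta$. Write $\Omega$ for its set of arcs (directed edges), $\bar\om$ for the reverse of $\om\in\Omega$, and $\pi$ for the uniform distribution on $\Omega$. A \emph{star} is a $d$-tuple of arcs with a common tail.

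Fix $\ga$ with $0\leq\ga(\Delta-1)\binom d2\leq1$. Let $\mu$ be the distribution on stars whose density with respect to the uniform distribution is
\begin{equation} \label{eq:w}
w(\om_1,\dots,\om_d)=1-\ga\sum_{i<j}h(\om_i,\om_j),
\quad\text{where } h(\om,\om')=\Delta\ind_{\om=\om'}-1 .
\end{equation}
Each entry of a $\mu$-random star has law $\pi$, and $w>0$ unless all entries are equal. Gluing such stars along edges gives a random homomorphism from the $d$-regular tree to $H$, which is edge-Markov in the sense of \cite{BBS}.

\subsection{The transfer operator}
On $L^2(\pi)$ define $Jf(\om)=f(\bar\om)$ and $Rf(\om)=\Eb_\mu[f(\om_2)\mid\om_1=\om]$. Then $R=(1+\ga)\Pi-\ga I$, where $\Pi$ averages over arcs with the same tail. Let $T$ be the restriction of $RJ$ to the space $L_0$ of mean-zero functions.

Suppose that $\phi$ is an eigenfunction of the simple random walk on $H$ with eigenvalue $\kappa\neq1$. The functions $\phi(\text{tail})$ and $\phi(\text{head})$ span a $T$-invariant plane, on which the characteristic polynomial is
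\begin{equation} \label{eq:char}
\la^2-(1+\ga)\kappa\la+\ga .
\end{equation}
On the orthogonal complement of these planes $T=-\ga J$. So the remaining eigenvalues are $\pm\ga$, and we have $\ga<1/(d-1)$.

\subsection{The criterion}
A pair of homomorphisms to $H$ is a homomorphism to the categorical product $H\times H$, whose arc set is $\Omega\times\Omega$. We write $\KL(\cdot\|\cdot)$ for relative entropy.

\begin{definition}
A \emph{pair law} is a distribution $P$ on the stars of $H\times H$ that is invariant under permuting the $d$ entries, and whose one-entry marginal $\nu_P$ is invariant under reversing arcs. It is \emph{symmetric} if it is also invariant under the diagonal action of $\Aut(H)$ and under swapping the two factors. We set
\[ F(P)=\KL(P\,\|\,\mu\otimes\mu)-\frac d2\,\KL(\nu_P\,\|\,\pi\otimes\pi). \]
\end{definition}

If $P$ is a coupling of $\mu$ with itself, then $F(P)=2\Sigma(\mu)-\Sigma(P)$, where $\Sigma$ is the star--edge entropy of \cite{BBS}. The usual second moment condition asks that $F\geq0$ on all couplings.

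\begin{theorem} \label{thm:criterion}
Assume the following.
\begin{enumerate}[(i)]
\item Every eigenvalue of $T$ has modulus less than $(d-1)^{-1/2}$, and every real eigenvalue is less than $1/(d-1)$.
\item $F(P)>0$ for every symmetric pair law $P$ such that $\nu_P\neq\pi\otimes\pi$ and $\nu_P$ is positive semidefinite as an $\Omega\times\Omega$ matrix.
\end{enumerate}
Let $\mathcal L$ be the finite set of those $\ell\geq1$ for which $H$ has no closed walk of length $\ell$. Then, conditioned on having no cycle with length in $\mathcal L$, a.a.s.\ $\Gb_{N,d}\to H$.
\end{theorem}

\section{Counting homomorphisms} \label{sec:counting}

In this section and the next we assume (i) and (ii). We work in the configuration model, so $G$ is a uniform pairing of the half-edges $e\in[N]\times[d]$. It is simple with probability bounded away from $0$, and conditioned on this event it gives $\Gb_{N,d}$ \cite{Wor}.

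A \emph{marking} $\si$ assigns a star $\si_v$ to each vertex $v$, and hence an arc $\si_e$ to each half-edge $e$. Its weight is $\prod_v\mu(\si_v)$. It is \emph{consistent} with $G$ if paired half-edges carry opposite arcs. In that case the tails form a homomorphism to $H$.

Let $\Bc$ be the set of markings of positive weight in which the frequency of each star is within $N^{-1/3}$ of its $\mu$-probability. Let $Z=Z(G)$ be the total weight of the consistent markings in $\Bc$. For two markings, $\nu(\si,\si')$ denotes the empirical distribution of the pairs $(\si_e,\si'_e)$. For a set $U$ of distributions on $\Omega\times\Omega$, let $Z_2(U)$ be the total weight of the pairs of consistent markings with $\nu(\si,\si')\in U$.

\subsection{The two moments}

\begin{lemma} \label{lem:laplace}
We have $\Eb Z\sim|\Omega|^{-dN/2}\det(I-(d-1)T)^{-1/2}$. If $U_N$ is the ball of radius $o(1)$ around $\pi\otimes\pi$, then
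\[ \Eb Z_2(U_N)\leq(1+o(1))\,(\Eb Z)^2\det\big(I-(d-1)\,T\otimes T\big)^{-1/2}. \]
\end{lemma}

\begin{proof}
Let $n\in\Zb^\Omega$ be a reversal-invariant vector of arc counts with total $dN$, and put $y=\sqrt{dN}\,\big(n/(dN\pi)-1\big)\in L_0$. A fixed marking with counts $n$ is consistent with probability
\[ M(n)=\frac{1}{(dN-1)!!}\prod_{\{\om,\bar\om\}}n(\om)! . \]
We compare three laws for the counts. Under $P_\mu$ the stars are independent with law $\mu$. Under $P_0$ the $dN$ arcs are independent and uniform. Under $P_1$ each edge of a fixed pairing independently receives a uniform pair of opposite arcs. The covariance operators of $y$ are, respectively,
\[ C=I+(d-1)R>0,\qquad I,\qquad I+J . \]
We have $P_0(n)M(n)=|\Omega|^{-dN/2}P_1(n)$, because both sides equal the probability that independent uniform arcs are consistent with $G$ and have counts $n$. So the expected weight of the consistent markings with counts $n$ is
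\begin{equation} \label{eq:term}
P_\mu(n)M(n)=|\Omega|^{-dN/2}\,P_1(n)\,\frac{P_\mu(n)}{P_0(n)} .
\end{equation}

\emph{Bounded $y$.} Call an integer vector \emph{feasible} if its sum over the arcs with any given tail is divisible by $d$. Any arc can be exchanged for another with the same tail inside a suitable star of positive weight. Hence the differences of count vectors of such stars generate the lattice of feasible vectors with sum zero. It has index $\iota=d^{|H|-1}$ among all integer vectors with sum zero. By the lattice local limit theorem \cite[Section 22]{BR}, uniformly over feasible $n$ with bounded $y$,
\[ \frac{P_\mu(n)}{P_0(n)}\sim\iota\,(\det C)^{-1/2}\exp\Big(-\tfrac12\langle y,(C^{-1}-I)y\rangle\Big). \]
For other $n$ we have $P_\mu(n)=0$. Discarding the markings outside $\Bc$ changes $P_\mu(n)$ by at most $\exp(-cN^{1/3})$ for some $c>0$, which is negligible here.

Under $P_1$, the vector of tail sums is a sum of independent vectors $\ind_a+\ind_b$, where $ab$ is a uniform edge of $H$. As $H$ is connected and non-bipartite, the differences of these vectors generate all integer vectors with sum zero. So, by characteristic functions, the residues of the tail sums modulo $d$ become uniform subject to their total, and independent of $y$. In particular, $n$ is feasible with limiting probability $1/\iota$. Summing \eqref{eq:term} over a growing range of $y$, we get $|\Omega|^{-dN/2}$ times the Gaussian integral
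\[ (\det C)^{-1/2}\det\big(I+(C^{-1}-I)(I+J)\big)^{-1/2}=\det\big(I-(d-1)T\big)^{-1/2}. \]
This requires the form $2\langle y,C^{-1}y\rangle-\|y\|^2$ to be positive definite on $\{Jy=y\}$. To check this, replace $R$ by $\theta R$ for $\theta\in[0,1]$. The determinant of the form becomes
\[ \det(I-\theta(d-1)T)\big/\det(I+\theta(d-1)R), \]
which never vanishes by (i). The form is positive definite at $\theta=0$, hence also at $\theta=1$.

\emph{The tails.} Let $\eta>0$ and $\|y\|=o(\sqrt N)$. Exponential tilting and the local limit bound give
\[ P_\mu(n)=O\big(N^{-(|\Omega|-1)/2}\big)\exp\big(-\tfrac{1-\eta}2\langle y,C^{-1}y\rangle\big), \]
while Stirling's formula gives
\[ M(n)=O\big(N^{|\Omega|/4}\big)\,|\Omega|^{-dN/2}\exp\big(\tfrac{1+\eta}4\|y\|^2\big). \]
The vectors $y$ lie on a lattice of dimension $|\Omega|/2-1$ and mesh of order $N^{-1/2}$. For small $\eta$, positive definiteness shows that the terms with large $y$ are negligible. This proves the first assertion. It also gives the matching upper bound for all markings whose arc frequencies are within $o(1)$ of $\pi$.

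The argument applies equally to $H\times H$ and $\mu\otimes\mu$, whose transfer operator is $T\oplus T\oplus(T\otimes T)$. By (i), its real eigenvalues are less than $1/(d-1)$. The second assertion follows.
\end{proof}

\begin{lemma} \label{lem:rate}
For every $U$ we have $\Eb Z_2(U)\leq N^{O(1)}(\Eb Z)^2\exp\big(-N\inf_{\nu_P\in U}F(P)\big)$, where the infimum is over pair laws.
\end{lemma}

\begin{proof}
The pairs of markings with joint star frequencies $P$ have total weight at most $\exp(-N\KL(P\|\mu\otimes\mu))$. By Stirling's formula, each is consistent with probability at most $N^{O(1)}|\Omega|^{-dN}\exp\big(\frac{dN}2\KL(\nu_P\|\pi\otimes\pi)\big)$, and only if $\nu_P$ is reversal-invariant. Averaging $P$ over permutations of the entries does not increase $F$. There are polynomially many choices for $P$.
\end{proof}

\subsection{Proof of the criterion}
The \emph{planted measure} $\Pb^*$ picks a consistent pair $(G,\si)$ with $\si\in\Bc$, with probability proportional to the weight of $\si$. The law of $G$ under $\Pb^*$ has density $Z/\Eb Z$. Given $G$, we call the conditional law of $\si$ the \emph{Gibbs measure}. The next section proves the following.

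\begin{proposition} \label{prop:flat}
Let $G$ be planted, and let $\si,\si'$ be independent samples from its Gibbs measure. Then $\nu(\si,\si')\to\pi\otimes\pi$ in probability.
\end{proposition}

Let $X_\ell$ be the number of $\ell$-cycles of $G$. The $X_\ell$ converge to independent Poisson variables with means $\la_\ell=(d-1)^\ell/(2\ell)$. We use small subgraph conditioning in the following form (\cite[Theorem 1]{Jan}, \cite[Theorem 4.1]{Wor}). Let $Y\geq0$ be a function of $G$, and let $\delta_\ell\geq-1$ satisfy $\sum\la_\ell\delta_\ell^2<\infty$. Suppose that
\begin{itemize}
\item under the measure with density $Y/\Eb Y$, the joint factorial moments of the $X_\ell$ converge to those of independent Poisson variables with means $\la_\ell(1+\delta_\ell)$;
\item $\Eb Y^2\leq(1+o(1))(\Eb Y)^2\exp\big(\sum\la_\ell\delta_\ell^2\big)$.
\end{itemize}
Then a.a.s.\ $Y>0$, conditioned on $X_\ell=0$ for all $\ell$ with $\delta_\ell=-1$.

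\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose $\eta_N\to0$ slowly, and let $U_N$ be the $\eta_N$-ball around $\pi\otimes\pi$. Call $G$ \emph{good} if two Gibbs samples satisfy $\nu(\si,\si')\in U_N$ with probability at least $1-\eta_N$. By Proposition~\ref{prop:flat} we may assume that $\Pb^*(G\text{ is good})\to1$. Put $Y=Z\ind_{\text{good}}$. Then $\Eb Y\sim\Eb Z$ and $Y^2\leq Z_2(U_N)/(1-\eta_N)$. With $\delta_\ell=\tr T^\ell$, condition (i) gives
\[ \exp\Big(\sum_\ell\la_\ell\delta_\ell^2\Big)=\det\big(I-(d-1)\,T\otimes T\big)^{-1/2}<\infty . \]
So the bound on $\Eb Y^2$ follows from Lemma~\ref{lem:laplace}.

Now fix $\si\in\Bc$. Under $\Pb^*$, the half-edges marked $\om$ are matched uniformly to those marked $\bar\om$, independently for different pairs $\{\om,\bar\om\}$. The number of ordered pairs of distinct half-edges at a common vertex with marks $(\om,\om')$ is $(1+o(1))Nd(d-1)R(\om,\om')/|\Omega|$. Two half-edges with opposite marks are paired with probability $(1+o(1))|\Omega|/(dN)$. Summing over the marks around a rooted oriented cycle, we get
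\[ \Eb^*[X_\ell\mid\si]\to\frac{(d-1)^\ell}{2\ell}\tr(RJ)^\ell=\la_\ell(1+\delta_\ell), \]
uniformly in $\si$, where the trace is taken on all of $L^2(\pi)$. For a joint factorial moment, disjoint cycles contribute the product of these limits. A union of distinct overlapping cycles has more edges than vertices, so such unions contribute $O(1/N)$. By Cauchy--Schwarz, restricting to good $G$ does not change the limits.

Finally, $R(\om,\om')>0$ exactly when the two arcs have the same tail. Hence $\delta_\ell=-1$ exactly when $\ell\in\mathcal L$. Small subgraph conditioning applies, and we may further condition on $G$ being simple.
\end{proof}

\section{The overlap is symmetric} \label{sec:symm}

We now prove Proposition~\ref{prop:flat}. The idea is to give an observer of $G$ a nearly optimal hint of $o(N)$ bits about $\si$. If the observer estimated some feature of $\si$ better than its image under an automorphism of $H$, then a slightly longer hint would improve the estimate of the image. So the observer's knowledge must be symmetric, and condition (ii) then forces it to be trivial. All probabilities in this section refer to $\Pb^*$, and $\avg$ denotes the average over half-edges.

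\subsection{Blowing up}
The distance between two pairs $(G,\si)$ is the number of half-edges whose partner or mark differs. We need a version of the blowing-up lemma \cite{Mar}.

\begin{lemma} \label{lem:blowup}
If $\Pb^*(\Ec)$ is bounded away from $0$, then a.a.s.\ $(G,\si)$ is within distance $N^{0.7}$ of $\Ec$.
\end{lemma}

\begin{proof}
Let $\phi$ be the distance to $\Ec$, and let $m$ be the vector of star counts of $\si$. Given $m$, the pair $(G,\si)$ is generated by a uniform permutation placing the stars at the vertices, and a uniform bijection for each pair $\{\om,\bar\om\}$. A transposition in any of these changes $\phi$ by $O(1)$. The exposure martingale therefore gives $\Var(\phi\mid m)=O(N)$.

Two possible vectors $m,m'$ differ by $O(N^{2/3})$. So we can couple the two placements to agree at all but $O(N^{2/3})$ vertices. Deleting a point from each side of a uniform bijection and joining their partners gives a uniform bijection between the smaller sets. In $O(N^{2/3})$ such steps, corresponding bijections in the two models reduce to a uniform bijection between the same two sets. Hence the models can be coupled at distance $O(N^{2/3})$.

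It follows that $\Eb^*[\phi\mid m]$ varies by $O(N^{2/3})$, and so $\Var\phi=O(N^{4/3})$. As $\phi=0$ with probability bounded away from $0$, we have $\Eb^*\phi=O(N^{2/3})$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flat}}

\emph{Step 1: choosing a hint.} A \emph{hint of $b$ bits} is a function $A$ of $(G,\si)$ with at most $2^b$ values. Let $M_e$ be the conditional distribution of $\si_e$ given $(G,A)$. The \emph{risk} of $A$ is $\Eb^*\avg\|\ind_{\si_e}-M_e\|_2^2\in[0,1]$. The minimal risk is non-increasing in $b$.

Consider the lengths $b=3^j\lceil N^{3/4}\rceil$ with $0\leq j\leq(\log N)/10$. For one of them, tripling $b$ lowers the minimal risk by only $O(1/\log N)$. Fix this $b=o(N)$ and an optimal hint $A$ of $b$ bits. Suppose that $M'_e$ is computed using $A$ and a further hint of at most $2b$ bits. By Pythagoras' theorem,
\begin{equation} \label{eq:stable}
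\Eb^*\avg\|M'_e-M_e\|_2^2=O(1/\log N).
\end{equation}
For $f\colon\Omega\to\mathbb R$ put $L_f=\avg\,(f(\si_e)-M_e(f))^2$. By \eqref{eq:stable}, any estimator of the values $f(\si_e)$ that uses $G$, $A$ and $2b$ further bits has mean square error at least $\Eb^*L_f-o(1)$.

\emph{Step 2: decorrelation.} Apply \eqref{eq:stable} with the further hint $\si_{e'}$, for each $e'$ in turn. It shows that the conditional covariances of $\ind_{\si_e}$ and $\ind_{\si_{e'}}$ given $(G,A)$ are $o(1)$ on average. By Chebyshev's inequality,
\begin{equation} \label{eq:lln}
\avg u_e(\si_e)-\avg M_e(u_e)\to0\quad\text{in probability}
\end{equation}
whenever the $u_e$ are uniformly bounded random functions that are conditionally independent of $\si$ given $(G,A)$.

Let $Q=\avg M_e\otimes M_e$, a positive semidefinite matrix. Let $\tilde\si$ be a conditionally independent copy of $\si$ given $(G,A)$. Then \eqref{eq:lln} gives, in probability,
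\begin{equation} \label{eq:Q}
\nu(\si,\tilde\si)=Q+o(1),\qquad L_f=\pi(f^2)-Q(f,f)+o(1).
\end{equation}

\emph{Step 3: symmetry.} We claim that for all $f$, all $g\in\Aut(H)$ and all $\eta>0$,
\begin{equation} \label{eq:sym}
\Pb^*\big(L_f\leq\Eb^*L_{f\circ g}-\eta\big)\to0 .
\end{equation}
Suppose that this event $\Ec$ has probability bounded away from $0$ along a subsequence. The planted measure is invariant under $\si\mapsto g\si$. So by Lemma~\ref{lem:blowup}, a.a.s.\ there is a pair $(G_1,\si_1)$ within distance $N^{0.7}$ of $(G,\si)$ such that $(G_1,g\si_1)\in\Ec$.

As a further hint, reveal the changes that turn $G$ into $G_1$, together with the value $A(G_1,g\si_1)$. This takes $O(N^{0.7}\log N)+b\leq2b$ bits. The observer can now evaluate $M_e(f)$ at $(G_1,g\si_1)$ and use it to estimate $f(g\si_e)$. If no such pair exists, the hint says so and the estimate is $0$. The mean square error is at most $\Eb^*L_{f\circ g}-\eta+o(1)$. This contradicts Step 1 and proves \eqref{eq:sym}.

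Since $L_f$ is bounded, \eqref{eq:sym} with $g$ the identity shows that $L_f-\Eb^*L_f\to0$ in probability. Using \eqref{eq:sym} for $g$ and $g^{-1}$, we then get $\Eb^*L_f-\Eb^*L_{f\circ g}\to0$. Now use \eqref{eq:Q} and polarization. Every subsequence has a further subsequence along which $Q$ converges in probability to a deterministic matrix $\nu$. This limit is symmetric, positive semidefinite and $\Aut(H)$-invariant.

\emph{Step 4: the limit is trivial.} Let $Z(G,a)$ be the part of $Z(G)$ coming from markings with hint $a$. For $\eta>0$,
\[ \Pb^*\big(Z(G,A)\leq e^{-\eta N}\Eb Z\big)\leq2^be^{-\eta N}\to0 . \]
Given $(G,A)$, the probability of each possible value of $\tilde\si$ is its weight divided by $Z(G,A)$. Thus, for a closed neighborhood $U$ of $\nu$,
\[ 1-o(1)=\Pb^*\big(\nu(\si,\tilde\si)\in U\big)\leq e^{\eta N}\,\frac{\Eb Z_2(U)}{(\Eb Z)^2}+o(1). \]
By Lemma~\ref{lem:rate}, $\inf_{\nu_P\in U}F(P)\leq\eta$. Shrinking $U$ and $\eta$ and using compactness, we find a pair law $P$ with $\nu_P=\nu$ and $F(P)\leq0$. Average $P$ over the symmetries. This preserves $\nu_P$ and, by convexity of relative entropy, does not increase $F$. So $\nu=\pi\otimes\pi$ by (ii).

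Consequently $\avg\|M_e-\pi\|_2^2=\tr Q-1/|\Omega|\to0$ in probability. Let $\si'$ be a Gibbs sample that is independent of $\si$ given $G$. Applying \eqref{eq:lln} with $u_e$ determined by $\si'_e$, and using $\si'\in\Bc$, we get $\nu(\si,\si')\to\pi\otimes\pi$. \qed

\section{The pentagon} \label{sec:pentagon}

Take $d=3$, $H=C_5$ and $\ga=1/4$. An arc is a point of $\Zb_5$ together with a step $\pm1$. The density \eqref{eq:w} equals $1/4$ if the three steps agree, and $5/4$ otherwise. We have $\mathcal L=\{1,3\}$.

For $\kappa=\cos(2\pi/5)$ the roots of \eqref{eq:char} are non-real with modulus $1/2$. For $\kappa=\cos(4\pi/5)$ they are approximately $-0.581$ and $-0.430$. So (i) holds. To prove Theorem~\ref{thm:pentagon}, it suffices to show that $\mu\otimes\mu$ is the only minimizer of $F$ on the compact set of symmetric pair laws, because $F(\mu\otimes\mu)=0$. Let $P$ be a minimizer and write $\nu=\nu_P$.

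\begin{claim}
$P$ has full support.
\end{claim}

\begin{proof}
For a symmetric pair law $P'$, let $a$ be the $P'$-mass outside the support of $P$. Let $a'$ be the $\nu_{P'}$-mass outside the support of $\nu$. Then
\[ F\big((1-\varepsilon)P+\varepsilon P'\big)=F(P)-\big(a-\tfrac32a'\big)\,\varepsilon\log(1/\varepsilon)+O(\varepsilon), \]
so minimality forces $a\leq\frac32a'$.

Suppose that $\nu$ does not have full support. As $H\times H$ is connected, there are arcs $\om$ inside and $\om'$ outside the support with a common tail. Put masses $\frac12,\frac16,\frac13$ on the stars
\[ (\om',\om,\om),\qquad(\bar\om',\bar\om',\bar\om'),\qquad(\bar\om,\bar\om,\bar\om), \]
and average over all symmetries. This gives a symmetric pair law with $a\geq\frac23$ and $a'=\frac13$, a contradiction. So $\nu$ has full support. Taking $P'=\mu\otimes\mu$ now gives $a'=0$, and hence $a=0$.
\end{proof}

The derivative of $F$ at $P$ in any direction equals its derivative in the averaged direction. So $P$ is a critical point among all pair laws. Write $\nu_0=\pi\otimes\pi$. Lagrange multipliers give a function $\psi$ on the arcs of $H\times H$, with $\psi(\bar\om)=-\psi(\om)$, such that
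\[ \log\frac{P}{\mu\otimes\mu}(\om_1,\om_2,\om_3)=\text{const}+\sum_{j=1}^3\Big(\frac12\log\frac{\nu}{\nu_0}(\om_j)+\psi(\om_j)\Big). \]
By averaging we may take $\psi$ invariant under the symmetries. Let $f$ be a positive multiple of $e^\psi\sqrt{\nu/\nu_0}$. Then $P$ has density proportional to $f(\om_1)f(\om_2)f(\om_3)$, and $\nu$ has density proportional to $f(\om)f(\bar\om)$. Comparing the two and choosing the multiple suitably, we get
\begin{equation} \label{eq:bp}
f(\bar\om)=\Eb_{\mu\otimes\mu}\big[f(\om_2)f(\om_3)\mid\om_1=\om\big].
\end{equation}
Both densities then have the normalizing constant $\zeta=\Eb_{\nu_0}f(\om)f(\bar\om)$. Therefore
\begin{equation} \label{eq:energy}
F(P)=3\,\Eb_\nu\log f-\log\zeta-\tfrac32\big(2\,\Eb_\nu\log f-\log\zeta\big)=\tfrac12\log\zeta .
\end{equation}

To a vertex $(a,a')$ of $H\times H$ assign the \emph{position} $i=(a-a')/2\in\Zb_5$. The steps $(+,+)$ and $(-,-)$ preserve the position, $(+,-)$ raises it by $1$, and $(-,+)$ lowers it by $1$. By symmetry, $f$ takes values $x_i,x_i,y_i,z_i$ on these four arcs, where $x_{-i}=x_i$ and $y_{-i}=z_i$. Listing the $16$ choices of $(\om_2,\om_3)$ turns \eqref{eq:bp} into
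\begin{equation} \label{eq:system}
x_i=X(x_i,y_i,z_i),\qquad z_{i+1}=Y(x_i,y_i,z_i),\qquad y_{i-1}=Y(x_i,z_i,y_i),
\end{equation}
where
\begin{align*}
256\,X(x,y,z)&=76x^2+60x(y+z)+5y^2+50yz+5z^2,\\
256\,Y(x,y,z)&=60x^2+20xy+100xz+y^2+50yz+25z^2 .
\end{align*}
Moreover,
\[ 10\,\zeta=x_0^2+2x_1^2+2x_2^2+2y_0z_1+2y_1z_2+y_2^2 . \]

\begin{proposition} \label{prop:system}
Every positive solution of \eqref{eq:system} with $x_{-i}=x_i$ and $y_{-i}=z_i$ is either identically $1$ or has $\zeta>1$.
\end{proposition}

Since $F(P)\leq0$, equation \eqref{eq:energy} and the proposition give $f\equiv1$, that is, $P=\mu\otimes\mu$. This proves Theorem~\ref{thm:pentagon}.

\section{Estimates} \label{sec:estimates}

This section proves Proposition~\ref{prop:system}. Position $0$ constrains the pair $(y_0,z_1)$, and position $2$ constrains the pair $(y_1,z_2)$. We then show that position $1$ cannot connect the two constraints.

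The polynomials $X,Y$ are increasing in each nonnegative variable and equal $c^2$ at $(c,c,c)$. They satisfy
\begin{align}
32\big(Y(x,y,z)-Y(x,z,y)\big)&=(z-y)(10x+3y+3z), \label{eq:diff}\\
16\big(Y(x,y,z)+Y(x,z,y)-2X(x,y,z)\big)&=y^2+z^2-2x^2, \label{eq:sum}\\
64\big(Y(x,y,z)-X(x,y,z)\big)&=-4x^2+10x(z-y)+5z^2-y^2 . \label{eq:YX}
\end{align}
If $X(x,y,z)\leq x$ with $x>0$ and $y,z\geq0$, then $76x+60y\leq256$. Taking the discriminant in $x$ also gives
\begin{equation} \label{eq:disc}
\big(256-60(y+z)\big)^2\geq304\,\big(5(y+z)^2+40yz\big).
\end{equation}
We measure the deviations from the constant solution by
\[ y_0=1-\al,\quad z_1=1+t,\quad x_1=1+\xi,\quad y_1=1-s,\quad z_2=1+\be . \]

\subsection{Position \texorpdfstring{$0$}{0}}
Put $\tau=y_0/x_0$, $n=19+30\tau+15\tau^2$ and $m=15+30\tau+19\tau^2$. Since $z_0=y_0$, the equations at position $0$ give
\begin{equation} \label{eq:pos0}
x_0=64/n,\qquad y_0=64\tau/n,\qquad z_1=64m/n^2 .
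\end{equation}
Here $z_1$ is decreasing in $\tau$, and it equals $1$ at $\tau=1$.

\begin{claim} \label{cl:zero}
If $\tau\leq1$, then $0\leq\al\leq t/8+0.3\,t^2$. If $\tau>1$, then $\al\geq t/8+t^2/2$ and $y_0>z_1$.
\end{claim}

\begin{proof}
We have $\al=(1-\tau)(19-15\tau)/n$ and $t=(1-\tau)r/n$, where
\[ r=15\tau+45-256(1+\tau)/n . \]
Since $n=15(1+\tau)^2+4$, the function $r$ is concave on $[0,\infty)$. Also $r(0)>31.5$, $r(1)=52$ and $r'(1)=18.5$.

For $\tau<1$ we need $0.3(1-\tau)r^2-(19-15\tau-r/8)n\geq0$. As $r\geq31.5+20.5\tau$, the left side is at least $11.4-28.5\tau+39.5\tau^2>0$.

For $\tau=1+\delta>1$ we need $2n(15\delta-4+r/8)-\delta r^2\geq0$. As $52+15\delta\leq r\leq52+18.5\delta$, the left side is at least $320-244\delta+176\delta^2>0$. Finally, $\tau n-m=(\tau-1)(15\tau^2+26\tau+15)>0$, so $y_0>z_1$.
\end{proof}

\subsection{Position \texorpdfstring{$2$}{2}}

\begin{claim} \label{cl:two}
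Exactly one of the following holds:
\begin{enumerate}[(a)]
\item $s>0$, $z_2>y_1$, and $\be\leq\min\{0.7s,\,1/3\}$;
\item $s=0$, and $x_2=y_2=z_2=1$;
\item $s<0$, and $\be\geq0.7s$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $(x,y,z)=(x_2,y_2,z_2)$ and $u=y_1$. Since $z_3=y_2$, we have $x=X(x,y,z)$, $y=Y(x,y,z)$ and $u=Y(x,z,y)$. By \eqref{eq:YX} and \eqref{eq:sum},
\begin{align*}
B(y,z)&:=y^2+(64+10x)y-64x+4x^2-10xz-5z^2=0,\\
u=U(y,z)&:=2x-y+(y^2+z^2-2x^2)/16 .
\end{align*}
We have $x+y<5$ and $z<7$. Also $x<2.5$, because $y\geq60x^2/256$ and $76x+60y\leq256$.

If $z\leq y$, then $B=0$ gives $16(y-x)\leq y^2-x^2$, so $y\leq x$. Then $x=X\leq x^2$, and so $x\geq1$. In the same way, $z\geq y$ implies $y\geq x$ and $x\leq1$. If $x=1$, then equality holds throughout and we are in case (b). By \eqref{eq:diff}, $x<1$ implies $u<y<z$, and $x>1$ implies $u>y>z$. It therefore suffices to prove that
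\[ x<1\ \Rightarrow\ 10z+7u\leq17\text{ and }z\leq4/3,\qquad\quad x>1\ \Rightarrow\ 10z+7u\geq17 . \]

We compare $(y,z)$ with a test point $(y_*,z_*)$, using the identities
\begin{align}
(y-y_*)(64+10x+y+y_*)&=(z-z_*)(10x+5z+5z_*)-B(y_*,z_*), \label{eq:comp1}\\
u-U(y_*,z_*)&=(z-z_*)\tfrac{z+z_*}{16}-(y-y_*)\big(1-\tfrac{y+y_*}{16}\big). \label{eq:comp2}
\end{align}

\emph{The case $x<1$.} If $x<1/36$, then $5z^2\leq256x$ gives $z<1.2$. Comparing coefficients gives $u\leq5x$, and we are done. Otherwise write $x=(1-v)^2$ with $0<v\leq5/6$, and set
\[ y_*=1-1.2v\geq0,\qquad z_*=1+1.5v-1.7v^2\in(1,4/3). \]
Expanding, we find that in this range
\begin{align*}
B(y_*,z_*)&=-v\,(9.2-38.19v+51.5v^2-6.55v^3)<0,\\
256\big(X(x,y_*,z_*)-x\big)&=v\,(4+8.45v-5.5v^2-11.55v^3)>0,\\
16\big(10z_*+7U(y_*,z_*)-17\big)&=-v\,(13.4+129.97v-20.3v^2-6.23v^3)<0 .
\end{align*}
If $z>z_*$, then $y>y_*$ by \eqref{eq:comp1}, and so $X(x,y,z)>x$, a contradiction. Hence $z\leq z_*<4/3$. Now \eqref{eq:comp1} gives $y_*-y\leq z_*-z$, and \eqref{eq:comp2} gives $10z+7u\leq10z_*+7U(y_*,z_*)<17$.

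\emph{The case $x>1$.} Write $x=(1+v)^2$ with $0<v<0.6$, and set
\[ y_*=1+1.2v-0.7v^2,\qquad z_*=1-1.5v-1.3v^2>-1 . \]
This time
\begin{align*}
B(y_*,z_*)&=v\,(9.2-23.01v+33.82v^2+2.04v^3)>0,\\
256\big(X(x,y_*,z_*)-x\big)&=-v\,(4+27.55v-31.6v^2-12.4v^3)<0,\\
16\big(10z_*+7U(y_*,z_*)-17\big)&=v\,(13.4+8.23v-40.46v^2+1.26v^3)>0 .
\end{align*}
If $z<z_*$, then $y<y_*$ by \eqref{eq:comp1}, and so $X(x,y,z)<x$, a contradiction. Hence $z\geq z_*$ and $y-y_*\leq z-z_*$. Then \eqref{eq:comp2} gives $10z+7u>17$.
\end{proof}

\subsection{Position \texorpdfstring{$1$}{1}}
The equation $x_1=X(x_1,y_1,z_1)$ and the identities \eqref{eq:sum}, \eqref{eq:diff} read
\begin{gather}
L:=(120+60\xi)(t-s)+16\xi+76\xi^2+5s^2+5t^2-50st=0, \label{eq:L}\\
28\xi-2\xi^2=16(\be-\al)+2(s-t)-s^2-t^2, \label{eq:xi}\\
32(\al+\be)=(s+t)\big(16+10\xi+3(t-s)\big). \label{eq:k}
\end{gather}
Here $L=256(X(x_1,y_1,z_1)-x_1)$, and the last factor in \eqref{eq:k} is $10x_1+3y_1+3z_1>0$. As $x_1\leq256/76$, the left side of \eqref{eq:xi} is at least $23\xi$ when $\xi\geq0$.

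Drop the term $2\xi^2$ in \eqref{eq:xi} and insert the resulting lower bound for $\xi$ into \eqref{eq:k}. With
\begin{multline*}
\Psi=(s+t)\big(224+32(t-s)-5s^2-5t^2\big)\\
-\be\big(448-80(s+t)\big)-\al\big(448+80(s+t)\big),
\end{multline*}
this gives
\begin{equation} \label{eq:Psi}
(s+t)\,\Psi\leq0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
We distinguish five cases.

\medskip\noindent\emph{Case 1: $\tau\leq1/6$.} We show that $\zeta>1$. By \eqref{eq:pos0}, $z_1>2.2$ and $y_0<0.44$. Since \eqref{eq:disc} fails at $(y,z)=(0.17,2.2)$, monotonicity gives $y_1<0.17$. Applying \eqref{eq:YX} to $y_0=Y(x_1,z_1,y_1)$, we get
\[ 64y_0+4.69\leq43.7x_1-4x_1^2\leq37.3x_1+2.56 . \]
Thus $x_1\geq1.84\,y_0$, and $10\zeta\geq x_0^2+4.4y_0+6.77y_0^2$. Inserting \eqref{eq:pos0} and using $\tau\leq1/6$,
\[ 10\,n^2(\zeta-1)\geq486-6050\tau+20600\tau^2>0 . \]

\medskip\noindent\emph{Case 2: $1/6<\tau\leq1$ and $s\leq0$.} If $s=t=0$, then $x_0=y_0=1$. This forces $x_1=1$, so the solution is constant by Claim~\ref{cl:two}.

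Otherwise $y_1,z_1\geq1$ are not both $1$, and $y_0\leq1$ forces $\xi<0$. Then \eqref{eq:L} gives $|\xi|<4/19$ and $t+|s|<0.15|\xi|$. Hence
\[ y_0\leq Y\big(1-|\xi|,\,1+0.15|\xi|,\,1+0.15|\xi|\big)\leq1-0.7|\xi| . \]
So $\al>4t$ with $0\leq t<1$, contradicting Claim~\ref{cl:zero}.

\medskip\noindent\emph{Case 3: $1/6<\tau\leq1$ and $s>0$.} Here $0\leq t\leq1.204$. We show that $\Psi>0$, contradicting \eqref{eq:Psi}. Since $\Psi$ is decreasing in $\al$ and $\be$, we may put $\al=t/8+0.3t^2$ in it and replace $\be$ by any upper bound. With $\be=0.7s$ we get
\[ \Psi_1(s,t)=168t-89.6s-112.4t^2+46st+24s^2-29t^3-29st^2-5s^2t-5s^3, \]
which is decreasing in $s\in[0,1/2]$. With $\be$ a nonnegative constant, $\Psi$ is increasing in $s\in[0,1]$, since its derivative is
\[ 224-64s-15s^2-10st-5t^2+80(\be-\al)>0 . \]

\emph{The range $t\leq1/3$.} We first show that $s\leq1.5t$. Suppose not. By \eqref{eq:xi} and Claim~\ref{cl:two}, $\xi\leq\min\{0.58s,\,0.28\}$. By \eqref{eq:k}, $\be\geq-\al\geq-0.075$, and so \eqref{eq:xi} also gives $\xi\geq-0.12$. In this range $16\xi+76\xi^2\leq22s$, and therefore $L\leq-37s+22s+5s^2<0$, a contradiction. It follows that
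\[ \Psi\geq\Psi_1(1.5t,t)=t\,(33.6+10.6t-100.625t^2)>0 . \]

\emph{The range $1/3\leq t\leq7/8$.} Use $\be\leq0.7s$ if $s\leq1/2$, and $\be\leq0.35$ otherwise. Either way,
\[ \Psi\geq\Psi_1(1/2,t)=-39.425+189.75t-126.9t^2-29t^3 . \]
This function is concave and exceeds $8$ at both endpoints.

\emph{The range $7/8\leq t\leq1.204$.} If $y+z=19/8$, then \eqref{eq:disc} requires $yz<0.36$. But $(19/8-z_1)z_1>0.37$. So $y_1<19/8-z_1$ by monotonicity, that is, $s>t-3/8$. Taking $s=t-3/8$ and $\be=1/3$, we get
\[ \Psi\geq-247.6+470.2t-134.2t^2-68t^3 . \]
This function is concave and exceeds $5$ at both endpoints.

\medskip
In the last two cases $\tau>1$, and we write $\bt=-t\in(0,1)$.

\medskip\noindent\emph{Case 4: $\tau>1$ and $s\geq0$.} Suppose that $c=\max\{x_1,y_1,z_1\}\leq1$. Since $z_1<1$, the equations at position $1$ show that $x_1$, $y_0$ and $z_2$ are all less than $c$. This is impossible, because $y_0>z_1$ and $z_2\geq y_1$. Hence $\xi>0$.

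By \eqref{eq:xi}, with $\be\leq0.7s$ and $-\al\leq\bt/8$, we get $\xi\leq0.6(s+\bt)$. Therefore
\[ L\leq(s+\bt)\big(-120-60\xi+9.6+45.6\xi+15(s+\bt)\big)<0, \]
a contradiction.

\medskip\noindent\emph{Case 5: $\tau>1$ and $s<0$.} Write $\bs=-s$. As $y_0\leq1+\bt/8$ and $25y_1^2\leq256y_0$, we have $\bs<2.4$, so $\Psi$ is again decreasing in $\al$ and $\be$. Inserting the lower bounds from Claims~\ref{cl:zero} and~\ref{cl:two} gives $-\Psi\geq\Psi_2(\bs,\bt)$, where
\[ \Psi_2(\bs,\bt)=168\bt-89.6\bs+202\bt^2-46\bs\bt-24\bs^2-45\bt^3-45\bs\bt^2-5\bs^2\bt-5\bs^3 . \]
This is decreasing in $\bs$. We show that it is positive, which contradicts \eqref{eq:Psi}.

\emph{The range $\tau\geq9/2$.} Here $\bt>0.8$ and $y_0<0.63$. If $y_1>2.2$, then $256x_1\geq5y_1^2+60x_1y_1$ gives $x_1>0.19$. Then $256y_0\geq25y_1^2+100x_1y_1$ gives $y_0>0.635$, which is false. So $\bs\leq1.2$, and
\[ \Psi_2\geq-150.72+105.6\bt+148\bt^2-45\bt^3>0 . \]

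\emph{The range $\tau<9/2$.} Here $\bt<0.837$. We claim that $\bs\leq1.5\bt$. Suppose not. If $\bt\geq0.02$, decrease $\bs$ to $1.5\bt$ in $L$ and minimize over $\xi$ to get
\[ L\geq60\bt-58.75\bt^2-(16+30\bt)^2/304 . \]
The right side is concave and positive at $0.02$ and $0.837$, a contradiction.

If $\bt<0.02$, then $\tau<19/15$ by \eqref{eq:pos0}, so $y_0\geq1$. Since $256\,Y(1-\bs,1,1+\bs)=256-40\bs-15\bs^2$, this forces $\xi\geq-\bs$. (For $\bs\geq1$ this bound is trivial.) Then
\[ L\geq60(\bs-\bt)-16\bs-50\bs\bt\geq\bs\,(4-50\bt)>0, \]
again a contradiction. So $\bs\leq1.5\bt$, and
\[ \Psi_2\geq\Psi_2(1.5\bt,\bt)=\bt\,(33.6+79\bt-140.625\bt^2)>0 . \qedhere \]
\end{proof}

\section{Four colors} \label{sec:nine}

We now prove Theorem~\ref{thm:nine}. The lower bound is known \cite{KPW}. For the upper bound take $d=9$, $H=K_4$ and $\ga=1/72$, so that $\mathcal L=\{1\}$. With $\kappa=-1/3$, the roots of \eqref{eq:char} are approximately $-0.290$ and $-0.048$, so (i) holds.

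To check (ii), let $P$ be a symmetric pair law with $\nu=\nu_P\neq\pi\otimes\pi$ positive semidefinite. Let $\rho$ be the law of the tail $(a,a')$, and let $q=q_{a,a'}$ be the conditional law of the head $(b,b')$. We write $\KL(\rho)$ and $\KL(q)$ for relative entropies with respect to the uniform laws on the $16$ tails and the $9$ possible heads. Put $\bar\KL=\Eb_\rho\KL(q)$. By symmetry, $\rho$ is determined by $p=\rho(a=a')$. Positive semidefiniteness gives $p\geq1/4$.

\subsection{The gain from the weights}
Let $W(q)=\Eb\,w(b_1,\dots,b_9)\,w(b'_1,\dots,b'_9)$, where the pairs $(b_j,b'_j)$ are independent with law $q$. The Gibbs variational inequality, with test function $\sum_j\log(9q(b_j,b'_j))$, gives
\[ F(P)\geq\tfrac92\bar\KL-\tfrac72\KL(\rho)-\Eb_\rho\log W(q). \]
Expanding \eqref{eq:w}, we have
\[ W=1-\tfrac12(\chi+\chi')+\tfrac1{144}U+\tfrac7{72}V+\tfrac7{48}\chi\chi', \]
where $\chi=\Eb h(b_1,b_2)$, $\chi'=\Eb h(b'_1,b'_2)$, and
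\[ U=\Eb\,h(b_1,b_2)h(b'_1,b'_2),\qquad V=\Eb\,h(b_1,b_2)h(b'_1,b'_3). \]

By symmetry, we can identify the ranges of $b$ and $b'$ with $\Zb_3$ so that $q$ is invariant under negation. Fourier expansion gives $U=\frac92\sum_\pm\big(q(b\pm b'=0)-\frac13\big)^2$. Under the uniform law, $b+b'$ and $b-b'$ are independent. So superadditivity of relative entropy and Pinsker's inequality give $U\leq\frac94\KL(q)$.

If $a=a'$, then $\chi=\chi'=V=0$. If $a\neq a'$, put $\psi=1-3\cdot\ind_{b=a'}$ and $\psi'=1-3\cdot\ind_{b'=a}$, and let $x=\Eb\psi=\Eb\psi'\in[-2,1]$. Then
\[ \chi=\chi'=\tfrac12x^2,\qquad V=\tfrac14x^2\,\Eb\psi\psi'\leq\tfrac14x^2(2-x). \]
It follows that $W\leq1-\frac7{16}x_+^2+\frac1{144}U$, where $x_+=\max\{x,0\}$. Using $-\log W\geq1-W$, we obtain
\begin{equation} \label{eq:F4}
F(P)\geq K\bar\KL-\tfrac72\KL(\rho)+\tfrac7{16}(1-p)\,x_+^2,\qquad K=\tfrac92-\tfrac1{64}.
\end{equation}
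If $p=1/4$, this is positive, since then $\KL(\rho)=0<\bar\KL$. If $p=1$, it equals $K\log3-\frac72\log4>0$. Assume from now on that $1/4<p<1$.

\subsection{Reduction to one variable}
Let $\nu_\la$ give each arc of $K_4\times K_4$ a mass proportional to $\la^j$, where $j$ is the number of its endpoints on the diagonal. Its tail law equals $\rho$ for the unique $\la>1$ with
\[ p=\la(\la+2)/n,\qquad n=\la^2+4\la+7 . \]
Let $q^\la$ denote its conditional laws. Since the logarithm of the density of $\nu_\la$ is a sum of functions of the two endpoints, $\bar\KL(\nu)=\bar\KL(\nu_\la)+\Eb_\rho\KL(q\|q^\la)$. The first two terms of \eqref{eq:F4}, evaluated at $\nu_\la$, add up to
\[ \Phi(p)=K\Big(2p\log\la-\log\frac n{12}\Big)-\Big(K+\frac72\Big)\Big(p\log4p+(1-p)\log\frac{4(1-p)}3\Big). \]

For $a\neq a'$, the law $q^\la$ is a mixture. With probability $r=2(\la-1)/(2\la+7)$ it is uniform on the two diagonal heads, and otherwise it is uniform on all nine. Let $S=(\psi+\psi')/2$. For $0\leq\theta\leq1/5$,
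\[ \log\Eb_{q^\la}e^{-\theta S}\leq-\theta+(1-r)\Big(\Big(\frac{2+e^{3\theta/2}}3\Big)^2-1\Big)\leq-\theta r+1.2(1-r)\theta^2 . \]
Hence $\KL(q\|q^\la)\geq\theta(r-x)-1.2(1-r)\theta^2$. Also $\frac7{16}x_+^2\geq K\theta x-\frac47K^2\theta^2$. In the resulting bound the best $\theta$ is at most $7/(8K)<1/5$, and it gives
\[ K\,\KL(q\|q^\la)+\tfrac7{16}x_+^2\geq\frac{r^2}{16/7+4.8(1-r)/K}. \]
Now use $1-p=(2\la+7)/n$, $p-\frac14=(\la-1)(3\la+7)/(4n)$ and $28n-3(3\la+7)^2=(\la-7)^2$. We arrive at
\[ \frac{F(P)}{(p-1/4)^2}\geq g(p)+E(p),\quad\text{where}\quad g(p)=\frac{\Phi(p)}{(p-1/4)^2},\quad E(p)=\frac9{6\la+34}. \]

\subsection{Three tangent lines}
We have $\Phi'(p)=2K\log\la-(K+\frac72)\log\frac{3p}{1-p}$, so $\Phi(\frac14)=\Phi'(\frac14)=0$. With $m=2p-1$ and $c=2/\sqrt7$, solving for $\la$ gives
\[ 2\log\la=\log\frac{7p}{1-p}+2\arsinh\frac{cm}{\sqrt{1-m^2}},\qquad \Phi''(p)=\frac{4Kc\,(1-3m^2/7)^{-1/2}-14}{1-m^2}. \]
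As a power series in $m^2$, all non-constant coefficients of $\Phi''$ are at least $4Kc\cdot\frac{17}{14}-14>0$. So $\Phi''$ is convex, and hence so is
\[ g(p)=\int_0^1(1-\theta)\,\Phi''\big(\tfrac14+\theta(p-\tfrac14)\big)\,d\theta . \]

The function $E$ is decreasing. It is concave in $p$ for $\la\geq\sqrt7$, because there
\[ \Big(\la+\frac{17}3\Big)^2\,\frac{dp}{d\la}=\frac{(\la+17/3)^2}{n}\Big(2+\frac{6\la}n\Big) \]
is a product of positive decreasing functions of $\la$. We bound $g$ from below by the three tangent lines in the table. The first is horizontal, and the other two are used where $E$ is concave. So in each range it suffices to evaluate the tangent plus $E$ at the two endpoints.

\begin{center}
\begin{tabular}{c|c|r|r||c|c}
$\la$ & $p$ & \multicolumn{1}{c|}{$g(p)$} & \multicolumn{1}{c||}{$g'(p)$} & range of $\la$ & tangent ${}+E$ at the ends\\
\hline
$7$ & $3/4$ & $-0.0911$ & $0$ & $[1,10]$ & $>0.13$, \ $>0.004$\\
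$14$ & $32/37$ & $-0.0698$ & $0.4277$ & $[10,20]$ & $>0.005$, \ $>0.005$\\
$28$ & $40/43$ & $-0.0257$ & $1.0097$ & $[20,\infty]$ & $>0.005$, \ $>0.04$
\end{tabular}
\end{center}

\medskip\noindent
Thus $g+E>0$ throughout. This verifies (ii) and completes the proof of Theorem~\ref{thm:nine}. \qed

\end{document}
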